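\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Teich{\mathrm{Teich}}

\begin{document}

\title{Constant Thurston pullback maps in prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Thurston map $f$ induces a holomorphic self-map $\sigma_f$ of Teichm\"uller space. Buff, Epstein, Koch and Pilgrim showed that $\sigma_f$ may be constant when $f$ has at least four postcritical points, and asked whether the degree of $f$ can then be prime. We prove that:
\begin{enumerate}
\item it can, for a set of primes of positive lower density which contains $167$,
\item if $f$ has prime degree and a totally ramified point, then the derivative of $\sigma_f$ is generically invertible, and
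\item among polynomials, constant pullback occurs exactly in the composite degrees.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ denotes an oriented $2$-sphere, and homeomorphisms and branched coverings preserve orientation. For a branched covering $f:\Sigma\to\Sigma$ of degree at least $2$, we write $V_f$ for the set of critical values and
\[P_f=\bigcup_{i\geq 0}f^{\circ i}(V_f)\]
for the postcritical set. When $P_f$ is finite, $f$ is a \emph{Thurston map}. Pulling back complex structures then defines a holomorphic map
\[\sigma_f:\Teich(\Sigma,P_f)\to\Teich(\Sigma,P_f),\]
whose fixed points correspond to rational maps equivalent to $f$ \cite{DH}. The Teichm\"uller space has dimension $|P_f|-3$, so we only consider maps with $|P_f|\geq4$.

The main theorem of Buff, Epstein, Koch and Pilgrim \cite{BEKP} exhibits three behaviors of $\sigma_f$: it can cover a dense open set, it can be a ramified Galois covering, and it can be constant. Their constant examples, due to McMullen, are compositions of maps of lower degree. They asked whether every constant example arises from that construction and, in particular, whether one can have prime degree \cite[Question 1]{BEKP}.

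Saenz answered the first question with a quartic map \cite[Appendix D]{S}, and Cui and Wang found further marked examples outside McMullen's construction \cite{CW}. The results on the second question have all been negative. The pullback map is not constant in degree $2$ (Saenz \cite[Appendix B]{S}), in degree $3$ (Koch, and Filom \cite{F}), for bicritical maps \cite{F}, or for nearly Euclidean maps of odd squarefree degree \cite[Theorem 10.12]{CFPP}. A marked polynomial with constant pullback comes from McMullen's construction if some marked point lies over a regular value \cite{CW}.

We show that the answer to the second question is yes for rational maps and no for polynomials.

\begin{theo}\label{main}
\leavevmode
\begin{enumerate}
\item There is a set of primes, of positive lower density among all primes, such that each of its elements is the degree of a rational Thurston map $f$ with $|P_f|=4$ and $\sigma_f$ constant. It contains $167$ and every prime $4j^2+6jk+k^2$ with $k\geq2$ and $j>2k$.
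\item Let $f$ be a Thurston map of prime degree $p$ with $|P_f|\geq4$, having a point of local degree $p$. Then $D\sigma_f$ is invertible outside a proper analytic subset of $\Teich(\Sigma,P_f)$.
\item There is a postcritically finite polynomial $f$ of degree $d\geq2$ with $|P_f|\geq4$ and $\sigma_f$ constant if and only if $d$ is composite.
\end{enumerate}
\end{theo}

Part (2) puts no condition on the critical orbits. For polynomials whose critical points are all periodic, $D\sigma_f$ is invertible everywhere, in any degree \cite[Proposition 3.1]{BEKP}. Part (1) does not determine the exact set of primes that occur; see the question at the end of the paper.

Section \ref{prelim} gives a criterion for $\sigma_f$ to be constant, and Sections \ref{pf1}, \ref{pf2} and \ref{pf3} prove the three parts in turn. The maps in (1) come from a plane foliation whose leaves are rational curves. The tangent line at a point of one leaf touches the foliation at a second point, and our map records the leaf through that second point. Its degree is a number of common tangents of two leaves, which we compute by B\'ezout's theorem. The involution exchanging the two tangencies of a foliation of degree two was studied by Cerveau and D\'eserti \cite{CD}. Our maps may also be seen as slices of Hurwitz covers, in the spirit of Roberts \cite{R}. No result of these two papers is used. The proof of (2) is by reduction modulo $p$, and starts from an integrality argument of Epstein \cite{E}.

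\section{Preliminaries}\label{prelim}

A point of $\Teich(\Sigma,P_f)$ is the class $[\phi]$ of a homeomorphism $\phi:\Sigma\to\P^1$, up to isotopy relative to $P_f$ and postcomposition with M\"obius maps. We have $\sigma_f([\phi])=[\psi]$ when $F=\phi\circ f\circ\psi^{-1}$ is rational. The cotangent space at $[\phi]$ consists of the meromorphic quadratic differentials with at most simple poles, all in $\phi(P_f)$. The transpose of $D\sigma_f$ at $[\phi]$ is the push-forward $F_*$ \cite[Section 3]{DH}.

\begin{lemma}\label{criterion}
Let $(F_t)$ be a holomorphic family of rational maps of fixed degree, for $t$ near $t_0$. Let $v(t)\in\C-\{0,1\}$ be holomorphic and nonconstant, and set $B_t=\{0,1,\infty,v(t)\}$. Suppose that $f=F_{t_0}$ has postcritical set $B_{t_0}$ and that, for all $t$,
\[V_{F_t}\subseteq B_t\quad\text{and}\quad F_t(P_f)\subseteq B_t.\]
Then $\sigma_f$ is constant.
\end{lemma}

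\begin{proof}
For $t$ in a small disk around $t_0$, choose homeomorphisms $\phi_t$ of $\P^1$, continuous in $t$, which fix $0,1,\infty$ and send $v(t_0)$ to $v(t)$, with $\phi_{t_0}=\mathrm{id}$. The branched coverings $\phi_t^{-1}\circ F_t$ all have their critical values in $P_f$. By homotopy lifting there are homeomorphisms $\psi_t$, continuous in $t$, with $\psi_{t_0}=\mathrm{id}$ and $F_t\circ\psi_t=\phi_t\circ f$.

Let $z\in P_f$. Since $F_t(z)\in B_t$, the point $\psi_t^{-1}(z)$ lies in the finite set $f^{-1}(P_f)$. By continuity it equals $z$. So $\psi_t$ is isotopic to the identity relative to $P_f$, and $\sigma_f([\phi_t])=[\mathrm{id}]$. The points $[\phi_t]$ fill an open subset of the one-dimensional Teichm\"uller space, and the identity theorem applies.
\end{proof}

We use B\'ezout's theorem for parametrized curves. If $\gamma,\delta:\P^1\to\P^2$ are nonconstant holomorphic maps with distinct images, then
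\[\sum_{\gamma(w)=\delta(w')}I(w,w')=\deg\gamma\cdot\deg\delta,\]
where $I(w,w')$ is the intersection number of the germ of $\gamma$ at $w$ with the germ of $\delta$ at $w'$. It equals $1$ for transverse immersed germs.

We need one other case. Let $m_1,m_2$ be coprime positive integers, and suppose that in local coordinates $(X,Y)$ both germs have the form
\begin{equation}\label{germ}
\xi\mapsto(c_1\xi^{m_1}+\cdots,\ c_2\xi^{m_2}+\cdots),\qquad c_1c_2\neq0,
\end{equation}
with different values of $\rho=c_2^{m_1}/c_1^{m_2}$. Then their intersection number is $m_1m_2$. Indeed, such a germ has an equation $Y^{m_1}-\rho X^{m_2}+\cdots=0$, where the omitted terms have higher weight for the weights $(m_1,m_2)$.

\section{Proof of (1)}\label{pf1}

Fix coprime integers $j$ and $k\geq2$, and integers $a,b\geq1$. Set $j'=j+k(a-b)$, and assume that $j>k$ and $j'>k$. Put
\[\mu=j/k,\qquad n=a+b+1,\qquad N=j+ka,\]
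and
\begin{equation}\label{degree}
d=4N^2-k^2n-j\min(k,j-k)-j'\min(k,j'-k).
\end{equation}
Since $j+j'+kn=2N+k$ and $N>2k$, we have $d\geq 4N^2-k(2N+k)\geq2$. Finally, let
\[A=\{0,\infty\}\cup\{w: w^k=1\},\qquad T=\{t\in\C:t^k\neq0,1\},\qquad B_t=\{0,1,\infty,t^k\}.\]

\begin{prop}\label{family}
There is a holomorphic family $(F_t)_{t\in T}$ of rational maps of degree $d$ such that $V_{F_t}=B_t$ and $F_t(A)\subseteq B_t$ for every $t\in T$.
\end{prop}

\begin{proof}[Proof of (1) assuming Proposition \ref{family}]
Choose $t_0$ with $t_0^k=e^{2\pi i/k}$, so that $B_{t_0}\subseteq A$. The map $f=F_{t_0}$ sends $V_f=B_{t_0}$ into itself, so $P_f=B_{t_0}$ has four points. By Lemma \ref{criterion}, $\sigma_f$ is constant.

For $(j,k,a,b)=(3,2,2,1)$ we get $j'=5$, $n=4$, $N=7$ and
\[d=196-16-3-10=167.\]
For $a=b=1$ and $j>2k$ we get
\[d=4(j+k)^2-3k^2-2jk=4j^2+6jk+k^2.\]
If this number is prime, then $j$ and $k$ are automatically coprime.

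We now use Hecke's equidistribution theorem \cite{H} in the following form. Consider a primitive integral binary quadratic form of positive nonsquare discriminant, and a nonempty open sector on which it is positive. Then the primes it represents at integer points of the sector have positive lower density among all primes. Our form is primitive of discriminant $20$, and we take the sector $0<2k<j$. The pairs with $k=1$ give only $O(\sqrt X)$ values up to $X$, so discarding them does not affect the density.
\end{proof}

The rest of this section proves Proposition \ref{family}.

\subsection{Tangent lines}

Write $[u,v]=u'v-uv'$. For polynomials $P$ and $Q$,
\begin{equation}\label{wronskian}
[z^\mu P,Q]=z^{\mu-1}\bigl(\mu PQ+z[P,Q]\bigr).
\end{equation}
Near $z=1$ we use the principal branch of $z^\mu$ unless another is specified. We start from a Pad\'e approximant of $z^\mu$.

\begin{lemma}\label{pade}
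There are polynomials $P$ and $Q$ of degrees $a$ and $b$ such that $u_1=z^\mu P$ and $u_2=Q$ have the following properties:
\begin{itemize}
\item $u_1-u_2$ vanishes to order exactly $n$ at $1$,
\item $[u_1,u_2]=Cz^{\mu-1}(z-1)^{n-1}$ with $C\neq0$, and
\item the roots of $PQ$ are simple and differ from $0$ and $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Vanishing to order at least $n$ imposes $n$ linear conditions on $n+1$ coefficients, so there is a nonzero solution with $\deg P\leq a$ and $\deg Q\leq b$. Neither polynomial is zero, because $a,b<n$. As $\mu$ is not an integer, $u_1/u_2$ is not constant. So the polynomial $\mu PQ+z[P,Q]$ is nonzero, of degree at most $n-1$. It is divisible by $(z-1)^{n-1}$ because $[u_1,u_2]=[u_1-u_2,u_2]$. Hence it equals $C(z-1)^{n-1}$ with $C\neq 0$.

Its extreme coefficients show that $\deg P=a$, $\deg Q=b$ and $P(0)Q(0)\neq0$. Its exact order at $1$ shows that $P(1)=Q(1)\neq0$ and that $u_1-u_2$ has order exactly $n$. A multiple root of $PQ$ outside $\{0,1\}$ would be a zero of $[u_1,u_2]$.
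\end{proof}

We identify a point $(\alpha,\beta)\in\C^2\subset\P^2$ with the function $\ell(z)=\alpha z+\beta$, and call it a \emph{line}. Set
\[L_\ell u=z(z-1)u'-\ell u.\]
Then $L_\ell u_1=z^\mu R_\ell$ and $L_\ell u_2=S_\ell$, where $R_\ell$ and $S_\ell$ are polynomials of degrees at most $a+1$ and $b+1$. They have no common root outside $\{0,1\}$, since
\[u_2L_\ell u_1-u_1L_\ell u_2=z(z-1)[u_1,u_2].\]
Moreover, $R_\ell$ does not vanish at a root of $P$, and $S_\ell$ does not vanish at a root of $Q$. Since $a,b\geq1$, neither is the zero polynomial.

Now $L_\ell(u_1-u_2)=O((z-1)^n)$. Applying \eqref{wronskian} to $R_\ell$ and $S_\ell$ gives
\begin{equation}\label{q}
[L_\ell u_1,L_\ell u_2]=q_\ell\cdot[u_1,u_2],
\end{equation}
where $q_\ell$ is a \emph{nonzero polynomial of degree at most $2$}. Its coefficients are polynomials in $(\alpha,\beta)$. Define the rational function
\[\Phi_\ell(z)=z^j\bigl(R_\ell(z)/S_\ell(z)\bigr)^k.\]

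For $t\in T$, set
\[U_t(w)=w^jP(w^k)-tQ(w^k).\]
This polynomial has degree $N$ and no root in $A$. From now on $x=w^k$, and primes denote derivatives with respect to $x$. Locally away from $0$ and $\infty$, the function $w^j$ is a branch of $x^\mu$ and $U_t=u_1-tu_2$. The roots of $U_t$ are simple, because $[U_t,u_2]=[u_1,u_2]$. Call $w$ \emph{$t$-ordinary} if $w\notin A$ and $U_t(w)\neq0$.

Define rational functions of $w$ by
\[H_t=x(x-1)\frac{U_t'}{U_t},\qquad \gamma_t=(H_t',\ H_t-xH_t').\]
Thus $\gamma_t(w)$ is the tangent line at $x$ to the graph of the corresponding branch of $H_t$, and
\begin{equation}\label{velocity}
\gamma_t'=H_t''\cdot(1,-x).
\end{equation}
We regard $\gamma_t$ as a holomorphic map $\P^1\to\P^2$.

\begin{lemma}\label{tangent}
Let $\ell$ be a line, $t\in T$ and $x\in\C-\{0,1\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\ell=\gamma_t(w)$ for some $t$-ordinary $w$ with $w^k=x$;
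\item[(ii)] $q_\ell(x)=0$ and $\Phi_\ell(x)=t^k$.
\end{enumerate}
When they hold, $w$ is unique, $S_\ell(x)\neq0$, and $x$ is a double root of $q_\ell$ if and only if $H_t''(w)=0$.
\end{lemma}

\begin{proof}
On the branch given by any $k$-th root $w$ of $x$,
\[L_\ell U_t=U_t\cdot(H_t-\ell)\quad\text{and}\quad[L_\ell U_t,S_\ell]=q_\ell\cdot[u_1,u_2].\]
Assume (i). Then $L_\ell U_t$ has a multiple zero at $x$, so $w^jR_\ell(x)=tS_\ell(x)$. As $R_\ell$ and $S_\ell$ do not both vanish at $x$, neither does. Hence $\Phi_\ell(x)=t^k$, and $w$ is unique because $\gcd(j,k)=1$. The order of $q_\ell$ at $x$ is one less than that of $H_t-\ell$. This gives (ii) and the last assertion.

Assume (ii). Then $S_\ell(x)\neq0$, and since $\gcd(j,k)=1$, some $k$-th root $w$ of $x$ satisfies $w^jR_\ell(x)=tS_\ell(x)$. So $L_\ell U_t$ vanishes at $x$, and the zero is multiple because $q_\ell(x)=0$. We have $U_t(w)\neq0$, for otherwise $L_\ell U_t(x)=x(x-1)U_t'(w)\neq0$. Thus $H_t-\ell$ has a multiple zero at $x$.
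\end{proof}

Let $w$ be $t$-ordinary and $\ell=\gamma_t(w)$. One root of $q_\ell$ is $w^k$. Let $c=c_t(w)$ be the other, with $c=\infty$ if $\deg q_\ell=1$. Our map is
\begin{equation}\label{F}
F_t(w)=\Phi_{\gamma_t(w)}\bigl(c_t(w)\bigr).
\end{equation}
We check in Section \ref{count} that this formula defines a rational function.

The construction has a symmetry exchanging $0$ and $\infty$. The functions
\[\tilde u_1(z)=z^{N/k}u_2(1/z),\qquad\tilde u_2(z)=z^{N/k}u_1(1/z)\]
satisfy Lemma \ref{pade} for the data $(j',k,b,a)$. Mark with a tilde the objects built from them. Consider the affine bijection $\ell\mapsto\tilde\ell$ of $\C^2$ given by $\tilde\ell(z)=\frac Nk(z-1)+z\ell(1/z)$. Substitution gives
\begin{equation}\label{symmetry}
\begin{gathered}
\tilde H_{1/t}(w)=\tfrac Nk(x-1)+xH_t(1/w),\qquad
\tilde\gamma_{1/t}(w)=\widetilde{\gamma_t(1/w)},\\
\tilde q_{\tilde\ell}(z)=z^2q_\ell(1/z),\qquad
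\tilde F_{1/t}(w)=1/F_t(1/w).
\end{gathered}
\end{equation}

\subsection{Base points}

\begin{lemma}\label{base}
There are lines $\ell_0,\ell_1,\ell_\infty$, independent of $t$, such that $\gamma_t(w)=\ell_{w^k}$ for all $w\in A$. The polynomials $q_{\ell_0}$, $q_{\ell_1}$, $q_{\ell_\infty}$ are nonzero multiples of $z^2$, $(z-1)^2$, $1$ respectively.

If $s,t\in T$ and $s^k\neq t^k$, the intersection numbers of $\gamma_t$ and $\gamma_s$ at these points are
\[I(0,0)=j\min(k,j-k),\qquad I(\infty,\infty)=j'\min(k,j'-k),\qquad I(\zeta,\zeta')=n\]
for all $k$-th roots of unity $\zeta,\zeta'$.
\end{lemma}

\begin{proof}
By \eqref{symmetry}, the assertions at $\infty$ follow from those at $0$. Let $G=z(z-1)Q'/Q$, and let $\ell_0$ and $\ell_1$ be the tangent lines to its graph at $0$ and $1$.

We have $S_{\ell_0}=Q\cdot(G-\ell_0)=O(z^2)$. By \eqref{wronskian} and \eqref{q}, $z^2$ divides $q_{\ell_0}$. If $G''(0)$ were zero, then $z^3$ would divide $q_{\ell_0}$, which is impossible. Likewise $S_{\ell_1}=O((z-1)^2)$ and $L_{\ell_1}(u_1-u_2)=O((z-1)^n)$. So $(z-1)^2$ divides $q_{\ell_1}$, and $G''(1)\neq0$.

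Taking the logarithmic derivative of $U_t=-tQ\cdot\bigl(1-w^jP/(tQ)\bigr)$ near $w=0$ gives
\begin{equation}\label{at0}
H_t=G(x)+\varepsilon w^j+O(w^{j+1}),\qquad\varepsilon=\frac{\mu P(0)}{tQ(0)}.
\end{equation}
Near a $k$-th root of unity $\zeta$ we have $U_t=(\zeta^j-t)u_2+\zeta^j(u_1-u_2)$, with the principal branch in $u_1$. This gives
\begin{equation}\label{at1}
H_t=G(x)+\varepsilon(x-1)^n+O((x-1)^{n+1}),\qquad\varepsilon=\frac{\kappa}{1-t\zeta^{-j}},
\end{equation}
where $\kappa\neq0$ depends on neither $t$ nor $\zeta$. Since $\mu>1$ and $n\geq3$, we get $\gamma_t(0)=\ell_0$ and $\gamma_t(\zeta)=\ell_1$.

Suppose that $j<2k$. By \eqref{at0},
\[\gamma_t(w)-\ell_0=\bigl(\mu\varepsilon w^{j-k}+\cdots,\ (1-\mu)\varepsilon w^j+\cdots\bigr).\]
This has the form \eqref{germ}, with $\rho$ a fixed nonzero multiple of $t^k$. Hence $I(0,0)=j(j-k)$.

In the remaining cases, $H_t=G+\varepsilon(x-x_0)^\theta+\cdots$ with $\theta>2$, where $(x_0,\theta)$ is $(0,\mu)$ or $(1,n)$. As $G''(x_0)\neq0$, the tangent lines to the graph of $G$ near $x_0$ form a smooth curve $\beta=G^*(\alpha)$. Use the local coordinates
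\[X=\frac{\alpha-G'(x_0)}{G''(x_0)},\qquad Y=\beta-G^*(\alpha).\]
At the point $(\alpha,\beta)=\gamma_t(w)$, the solution $\hat x$ of $G'(\hat x)=\alpha$ satisfies $\hat x-x=O(|x-x_0|^{\theta-1})$. Therefore
\[G^*(\alpha)=G(\hat x)-\alpha\hat x=G(x)-\alpha x+O(|x-x_0|^{2\theta-2}).\]
Since $\beta=H_t-\alpha x$ and $2\theta-2>\theta$, we obtain
\[X=(x-x_0)+\cdots,\qquad Y=\varepsilon(x-x_0)^\theta+\cdots.\]
For $x_0=0$ and $j>2k$, this is \eqref{germ} with exponents $(k,j)$ and with $\rho$ a fixed nonzero multiple of $t^{-k}$. So $I(0,0)=jk$. For $x_0=1$, the exponents are $(1,n)$ and $\rho=\kappa/(1-t\zeta^{-j})$. Since $s^k\neq t^k$, we have $t\zeta^{-j}\neq s\zeta'^{-j}$, and so $I(\zeta,\zeta')=n$.
\end{proof}

\subsection{Proof of Proposition \ref{family}}\label{count}

\noindent\emph{Step 1: counting common tangents.}
Fix $s,t\in T$ with $s^k\neq t^k$. At each of the $N$ roots of $U_t$, both coordinates of $\gamma_t$ have a double pole, and $\beta/\alpha$ tends to $-x$. At every other point $\gamma_t$ is finite, by Lemma \ref{base}. So $\gamma_t$ has degree $2N$.

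A root of $U_t$ satisfies $x^j(P(x)/Q(x))^k=t^k$. Hence $\gamma_t$ and $\gamma_s$ meet $\P^2-\C^2$ in disjoint nonempty sets. In particular their images are distinct, and their total intersection number is $4N^2$.

Consider a pair $(w,w')$ with $\gamma_t(w)=\gamma_s(w')=\ell$. The lines $\ell_0,\ell_1,\ell_\infty$ are distinct, and their polynomials $q_\ell$ have no root in $\C-\{0,1\}$. By Lemma \ref{tangent}, either $w$ and $w'$ both lie in $A$, with $w^k=w'^k$, or $w$ is $t$-ordinary and $w'$ is $s$-ordinary. By Lemma \ref{base} and \eqref{degree}, the pairs of the first kind contribute $4N^2-d$.

For a pair of the second kind, $w^k$ and $w'^k$ are roots of $q_\ell$ at which $\Phi_\ell$ takes the different values $t^k$ and $s^k$. They are therefore distinct simple roots, and $H_t''(w)H_s''(w')\neq0$. By \eqref{velocity}, the intersection is transverse. So there are exactly $d$ such pairs. By Lemma \ref{tangent}, this means:
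\begin{itemize}
\item[($*$)] there are exactly $d$ points $w$ which are $t$-ordinary and satisfy $c_t(w)\in\C-\{0,1\}$ and $\Phi_{\gamma_t(w)}(c_t(w))=s^k$.
\end{itemize}

\medskip\noindent\emph{Step 2: the degree and the regular values.}
At the points in ($*$) we have $\deg q_\ell=2$, $c\neq0,1$ and $S_\ell(c)\neq0$. For fixed $t$, these three conditions therefore hold for all but finitely many $w$. Where they hold, \eqref{F} is a regular rational expression in $(t,w)$. So \eqref{F} defines a rational map $F_t$ for each $t\in T$.

Every value outside $B_t$ has the form $s^k$ as in Step 1. By ($*$), $F_t$ is nonconstant and takes a generic value exactly $d$ times, so it has degree $d$. As the degree does not depend on $t$, the family is holomorphic. Applying ($*$) again, \emph{every} value outside $B_t$ has $d$ distinct preimages, none of them in $A$. Thus $V_{F_t}\subseteq B_t$ and $F_t(A)\subseteq B_t$.

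\medskip\noindent\emph{Step 3: each point of $B_t$ is a critical value.}
For $\ell=\gamma_t(w)$, the numbers $\ell(0)$ and $\ell(1)$ are rational functions of $w$ with poles at all the roots of $U_t$. They therefore take every finite value, and do so away from those roots.

Choose $w_0$ so that $\ell=\gamma_t(w_0)$ satisfies $\ell(0)=-\mu$. Then $R_\ell(0)=0$ and $S_\ell(0)\neq0$, and so $q_\ell(0)=0$. The last equality excludes $\ell_1$ and $\ell_\infty$, and $\ell\neq\ell_0$ because $\ell_0(0)=0$. So $w_0$ is $t$-ordinary and $c_t(w_0)=0$. Near $w_0$ we have $F_t=O(c_t^{\,j})=O((w-w_0)^j)$, so $0$ is a critical value. By \eqref{symmetry}, so is $\infty$.

Next choose $w_0$ so that $\ell(1)=n$. Then $L_\ell(u_1-u_2)=O((z-1)^{n+1})$ and $S_\ell(1)\neq0$, and so $q_\ell(1)=0$. This excludes $\ell_0$ and $\ell_\infty$, and $\ell\neq\ell_1$ because $\ell_1(1)=0$. So $w_0$ is $t$-ordinary and $c_t(w_0)=1$. For all lines near $\ell$ we have $\Phi(z)=1+O((z-1)^n)$, uniformly. Hence $F_t=1+O((w-w_0)^n)$, and $1$ is a critical value.

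Finally, the rational function $H_t''$ of $w$ has $N$ triple poles at the roots of $U_t$. By \eqref{at0} and \eqref{at1}, it does not vanish at $0$ or at a $k$-th root of unity. By \eqref{symmetry}, $H_t''(1/w)=w^{3k}\tilde H_{1/t}''(w)$, so it vanishes to order at most $3k<3N$ at $\infty$. It therefore has a $t$-ordinary zero $w_0$. By Lemma \ref{tangent}, $c_t(w_0)=w_0^k$ and $F_t(w_0)=t^k$.

We differentiate \eqref{F} at $w_0$ by the chain rule. The term coming from $\gamma_t$ vanishes by \eqref{velocity}. The term coming from $c_t$ vanishes because, by \eqref{q}, $\Phi_\ell'$ is zero at the root $w_0^k$ of $q_\ell$. So $t^k$ is a critical value. \qed

\begin{exa}
For $(j,k,a,b)=(3,2,2,1)$ we may take $P=3z^2-14z+35$ and $Q=28z-4$, so that
\[U_t(w)=3w^7-14w^5+35w^3-t(28w^2-4).\]
With $t=i$, formula \eqref{F} gives a rational map $f$ of degree $167$ with coefficients in $\mathbb Q(i)$. Its postcritical set is $\{0,1,-1,\infty\}$ and its pullback map is constant.
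\end{exa}

\section{Proof of (2)}\label{pf2}

The Jacobian determinant of $\sigma_f$ is holomorphic, so it is enough to find one point where $F_*$ is injective. Set $m=|P_f|-1$.

Choose $v_1,\dots,v_m\in\C$ algebraically independent over $\mathbb Q$. Give $\mathbb Q(v_1,\dots,v_m)$ the Gauss extension of the $p$-adic absolute value, and extend it to a non-archimedean absolute value $\|\cdot\|$ on $\C$. Call $z$ \emph{integral} if $\|z\|\leq1$, and denote reduction to the residue field by a bar. The $v_i$ are integral, and the $\bar v_i$ are algebraically independent over $\mathbb F_p$.

Choose $\phi$ with $\phi(P_f)=\{v_1,\dots,v_m,\infty\}$, sending the image of the point of local degree $p$ to $\infty$. Normalize $\psi$ so that $F=\phi\circ f\circ\psi^{-1}$ is a monic polynomial with $F(0)=0$. The following is the integrality argument of \cite{E}.

\begin{lemma}
The coefficients of $F$ are integral, and $\bar F=x^p$.
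\end{lemma}

\begin{proof}
Let $c$ be a finite critical point of $F$ with $\|c\|$ maximal. Integrating $F'=p\prod(x-c_l)$, we see that for $1\leq i\leq p-1$ the coefficient of $x^i$ in $F$ has absolute value at most $\|p\|\,\|c\|^{p-i}$. If $\|c\|>1$, then $\|F(c)\|=\|c\|^p>1$, whereas $F(c)$ is one of the $v_i$. So $\|c\|\leq1$, and these coefficients reduce to zero.
\end{proof}

Consequently, every point of $F^{-1}(v_i)$ is integral and reduces to the unique $p$-th root $\beta_i$ of $\bar v_i$. Let $Z=F^{-1}(\{v_1,\dots,v_m\})$, a set with $mp-(p-1)$ points, and put
\[E(x)=\prod_{z\in Z\cap\psi(P_f)}(x-z),\qquad R(x)=\prod_{z\in Z-\psi(P_f)}(x-z).\]
Then $\deg E=m+\epsilon$, where $\epsilon=0$ if $\infty\in\psi(P_f)$ and $\epsilon=1$ otherwise.

Each point of $P_f$ is a critical value of $f$ or the image of a point of $P_f$. So at most $p-1$ roots of $R$ lie over each $v_i$. Comparing degrees, we obtain
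\begin{equation}\label{Rbar}
\bar R=\prod_{i=1}^m(x-\beta_i)^{p-1-r_i},\qquad 0\leq r_i\leq p-1,\qquad\sum_i r_i=p-1+\epsilon.
\end{equation}

The cotangent vectors at $[\psi]$ are the differentials $h\,dx^2/E$, where $h$ is a polynomial of degree at most $m-3$. Since $p\prod_i(F-v_i)=F'ER$,
\[F_*\Bigl(\frac{h\,dx^2}{E}\Bigr)=\frac{dy^2}{p\prod_i(y-v_i)}\sum_{F(x)=y}\frac{h(x)R(x)}{F'(x)}.\]
Suppose that this vanishes for some $h\neq0$. Scale $h$ so that its coefficients are integral and $\bar h\neq0$. Expand $hR=\sum_l g_lF^l$ with $\deg g_l<p$. The $g_l$ have integral coefficients, because $F$ is monic with integral coefficients.

By Lagrange interpolation, for generic $y$ the sum $\sum_{F(x)=y}g_l(x)/F'(x)$ is the coefficient of $x^{p-1}$ in $g_l$. So this coefficient is zero for every $l$. Hence $\bar h\bar R=\sum_l\bar g_lx^{pl}$ has no monomial whose exponent is $-1$ modulo $p$, and is the derivative of a polynomial. Dividing by a $p$-th power, we see that
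\[\eta=\frac{\bar h\bar R}{\prod_i(x-\beta_i)^p}=\frac{\bar h}{\prod_i(x-\beta_i)^{r_i+1}}\]
is the derivative of a rational function. Its residues therefore vanish. By \eqref{Rbar}, it vanishes at $\infty$ to order at least $p+2+\epsilon$.

The poles of $\eta$ have order at most $p$, so its partial fraction expansion can be integrated term by term. This gives $\eta=g'$, where $g\neq0$ vanishes at $\infty$, has a pole of order at most $r_i$ at $\beta_i$, and has no other pole. The order $\omega$ of $g$ at $\infty$ satisfies
\[1\leq\omega\leq\sum_ir_i=p-1+\epsilon.\]
If $p$ did not divide $\omega$, then $g'$ would have order $\omega+1\leq p+\epsilon$ at $\infty$, which is too small. So $\omega=p$ and $\epsilon=1$, and $g$ is a constant multiple of $\prod_i(x-\beta_i)^{-r_i}$. Then
\[\frac{\eta}{g}=-\sum_i\frac{r_i}{x-\beta_i}=-\frac{\sum_ir_i\beta_i}{x^2}+O(x^{-3}).\]
Since $\eta$ has order at least $p+3$, we get $\sum r_i\beta_i=0$, and so $\sum r_i\bar v_i=0$. The $r_i$ are not all zero modulo $p$, so this contradicts the independence of the $\bar v_i$. Thus $F_*$ is injective. \qed

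\section{Proof of (3)}\label{pf3}

A polynomial is totally ramified at $\infty$, so (2) rules out prime degrees. Composite degrees are supplied by McMullen's construction \cite[Proposition 5.1]{BEKP}, of which the following is an instance.

Let $d=lm$ with $l,m\geq2$, let $\zeta=e^{2\pi i/m}$, and consider
\[F_t(z)=\bigl(t+(1-t)z^m\bigr)^l\]
for $t$ near a point $t_0$ with $t_0^l=\zeta$. The critical values of $F_t$ are $0$, $\infty$ and $t^l$, and
\[F_t(0)=t^l,\qquad F_t(\zeta)=F_t(1)=1,\qquad F_t(\infty)=\infty.\]
So $f=F_{t_0}$ has postcritical set $\{0,1,\zeta,\infty\}$. Lemma \ref{criterion}, with $v(t)=t^l$, shows that $\sigma_f$ is constant. \qed

\medskip
For general Thurston maps, constant pullback thus occurs in every composite degree and in a positive proportion of prime degrees, but not in degrees $2$ and $3$ \cite{S,F}. We have not determined the remaining primes, and we do not claim that $167$ is the smallest one that occurs.

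\begin{question}
Does constant pullback occur in every sufficiently large prime degree? Does it occur in some prime degree with $|P_f|\geq5$?
\end{question}

\end{document}
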